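\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SDP}{SDP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{One Trit Simulates Every Binary Quantum Correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that shared randomness and one classical trit suffice to reproduce exactly the correlator of any two binary measurements on any bipartite quantum state.
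Regev and Toner achieved this with four messages, and V\'ertesi and Bene showed that two are too few, so the optimal number of messages is three.
As a consequence, Grothendieck's inequality holds with constant $1$ once each row of the matrix may choose among three sign vectors.
The protocol is an explicit Gaussian rounding scheme.
Its analysis comes down to the signs of the coefficients of one power series, which we determine from a nine-row table and an induction.
\end{abstract}

\section{Introduction}

Alice and Bob receive unit vectors $u,v\in\R^n$ and share a random variable $\omega$ whose law does not depend on $u,v$.
In a \emph{$k$-message protocol}, Alice outputs a sign $\alpha=\alpha(u,\omega)$ and sends $J=J(u,\omega)\in\{1,\dots,k\}$, and Bob outputs a sign $\beta=\beta_J(v,\omega)$.
All these functions are measurable.
Let $M(n)$ be the least $k$ for which some $k$-message protocol satisfies
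\begin{equation}\label{eq:goal}
 \E[\alpha\beta]=\ip{u,v}\qquad\text{for all unit vectors }u,v\in\R^n.
\end{equation}
By a theorem of Tsirelson \cite{Tsi87}, inner products of unit vectors are precisely the correlators of $\pm1$-valued measurements on bipartite quantum states.
Thus $\sup_nM(n)$ measures how much classical communication it takes to replace unlimited entanglement in producing such correlators.

The simulation of quantum correlations by communication goes back to Maudlin \cite{Mau92}, Brassard, Cleve and Tapp \cite{BCT99}, and Steiner \cite{Ste00}.
Bell's theorem gives $M(2)\ge2$, and Toner and Bacon \cite{TB03} proved $M(3)=2$.
Regev and Toner \cite{RT09} showed that $M(n)\le4$ for all $n$, and they gave a variant of their protocol costing about $1.82$ bits on average.
V\'ertesi and Bene \cite{VB09} then ruled out one bit by proving $M(5)\ge3$.
These results fix the cost in whole bits, but they leave the number of messages at three or four.
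To our knowledge four has remained the best upper bound; see \cite{GSV26} for a recent account.
We close the gap.

\begin{theorem}\label{thm:main}
$M(n)\le3$ for every $n$. Consequently, $M(n)=3$ for every $n\ge5$.
\end{theorem}

The worst-case cost is therefore exactly $\log_23\approx1.585$ bits.
The only value of $M$ left undetermined is $M(4)\in\{2,3\}$.

\begin{corollary}\label{cor:quantum}
For every bipartite quantum state, one trit and shared randomness reproduce the correlator of every pair of local $\pm1$-valued measurements.
If both measurements have unbiased outcomes, they reproduce the whole joint distribution.
\end{corollary}

The second statement covers all traceless $\pm1$-valued observables on maximally entangled states.
Some hypothesis on the marginals is needed: de Gois, Santos and Vieira \cite{GSV26} showed that no finite alphabet reproduces the joint distribution of all binary measurements, already in local dimension four.
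For projective measurements on two qubits, Renner and Quintino \cite{RQ23} reproduce the joint distribution with a trit.

Theorem~\ref{thm:main} also yields a form of Grothendieck's inequality. For a real matrix $A$, put
\[
 \SDP(A)=\sup_{\|u_i\|=\|v_j\|=1}\sum_{i,j}A_{ij}\ip{u_i,v_j},\qquad
 \OPT_k(A)=\max_{y^1,\dots,y^k}\ \sum_i\max_{1\le l\le k}|(Ay^l)_i|,
\]
where $y^1,\dots,y^k$ are sign vectors.
Grothendieck's inequality states that $\SDP(A)\le K_G\OPT_1(A)$.

\begin{corollary}\label{cor:groth}
Every real matrix satisfies $\SDP(A)\le\OPT_3(A)$. Some matrix has $\SDP(A)>\OPT_2(A)$.
\end{corollary}

In other words, in every two-player XOR game a classical trit is worth at least as much as any amount of entanglement.

Our proof uses the power series method of Krivine \cite{Kri79}, in the form given to it by Regev and Toner.
It also uses rounding functions of several Gaussians whose correlations are different powers of $\ip{u,v}$.
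These are the graded Gaussians of Heilman, Jones and Malavolta \cite{HJM26}, which are close relatives of the limiting Krivine schemes of Saha et al.\ \cite{SLX26}.
The new ingredient is the rule by which Alice selects her message.
She uses one linear combination of these Gaussians to choose the message and a different one to choose her output.

Section~\ref{sec:protocol} gives the protocol and reduces the results above to a statement about Taylor coefficients, Theorem~\ref{thm:signs}.
Section~\ref{sec:kernel} computes the relevant power series.
Section~\ref{sec:overview} proves Theorem~\ref{thm:signs} from two estimates, which are established in Appendix~\ref{app:certificate}.

\subsection{Why not send the largest of three projections?}

This subsection is motivation only, and the proofs do not depend on it.
Write $t=\ip{u,v}$.
The power series method needs a protocol whose correlation $H(t)$ has $H(1)=1$ and has no positive Taylor coefficient beyond the linear one.

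\paragraph{The largest projection.}
The first thing to try is to take three independent Gaussian projections and let Alice name the one that is largest in absolute value.
Both players output their sign for that projection.
(A choice of this kind between two projections solves the case $n=3$ \cite{DLR05}.)
The resulting correlation is
\[
 H_0(t)=\frac{24}{\pi^2}\int_0^t\arctan\sqrt{\frac{1-x^2}{2-x^2}}\ \frac{dx}{\sqrt{2-x^2}}
 \approx1.058\,t+0.021\,t^3-0.019\,t^5-\cdots,
\]
and its cubic coefficient has the wrong sign.

\paragraph{Krivine's sign change.}
Suppose that both players add a small projection of the third tensor power of their input, with opposite signs.
They then obtain $H_0(0.98t-0.02t^3)$, whose cubic coefficient is negative.
But their outputs may now differ when $u=v$, so the condition $H(1)=1$ is lost.

\paragraph{Separating the message from the output.}
We let Alice use the opposite sign only to choose her message, and we keep her output aligned with Bob's.
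This restores $H(1)=1$.
However, she may now name a projection that is very close to zero, which creates a square root singularity at $t=1$ and positive coefficients of high degree.
To prevent this, she first discards the smallest of the three projections.

\section{A three-message protocol}\label{sec:protocol}

We state the results first and prove them in Section~\ref{sec:proofs}.

\subsection{Power series criterion}

A protocol for unit vectors in $\ell_2$ has \emph{kernel} $H$ if $\E[\alpha\beta]=H(\ip{u,v})$ for all inputs.
The following criterion is due to Regev and Toner \cite[Section 3]{RT09}. We include a short proof.

\begin{lemma}\label{lem:criterion}
Suppose that a $k$-message protocol has kernel $H(t)=\sum_{m\text{ odd}}c_mt^m$ on $[-1,1]$, where $\sum_m|c_m|<\infty$.
If $H(1)=1$ and $c_m\le0$ for all $m\ge3$, then $M(n)\le k$ for all $n$.
\end{lemma}

\subsection{The protocol}\label{sec:definition}

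For $j=1,2,3$, the players share a sequence $g_j$ and a three-index array $\Gamma_j$.
All entries are independent standard Gaussians.
Given a unit vector $u\in\ell_2$, Alice forms
\[
 Z_j=\ip{g_j,u},\qquad \xi_j=\ip{\Gamma_j,u^{\otimes3}},\qquad W_j=\frac{7Z_j+\xi_j}{\sqrt{50}}.
\]
Bob forms $Z_j',\xi_j',W_j'$ from $v$ in the same way.
The series converge almost surely.
With $t=\ip{u,v}$, we have $\E Z_jZ_j'=t$ and $\E\xi_j\xi_j'=t^3$.
In the language of \cite{HJM26}, $Z_j$ has grade $1$ and $\xi_j$ has grade $3$.

\begin{enumerate}[label=\arabic*.]
\item Alice discards the index $j$ with the smallest $|W_j|$.
\item Of the two remaining indices, she lets $J$ be the one with the larger score $\sign(W_j)\,(3Z_j-\xi_j)$.
\item Alice sends $J$ and outputs $\alpha=\sign W_J$. Bob outputs $\beta=\sign W_J'$.
\end{enumerate}
Ties and other null events are handled arbitrarily.

\begin{lemma}\label{lem:basic}
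Both outputs are unbiased.
The protocol has a kernel $H(t)=\sum_{m\text{ odd}}c_mt^m$ with $\sum_m|c_m|<\infty$ and $H(1)=1$.
\end{lemma}

From now on $H$ and $c_m$ refer to this protocol.
The main work of the paper is the next theorem, proved in Section~\ref{sec:overview}.

\begin{theorem}\label{thm:signs}
$c_m<0$ for every odd $m\ge3$.
\end{theorem}

\subsection{Proofs for the protocol}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
The hypotheses give $c_1=1+\sum_{m\ge3}|c_m|$. Define power series $\varphi_0=0$ and
\[
 \varphi_{r+1}(t)=\frac1{c_1}\Big(t+\sum_{m\ge3}|c_m|\,\varphi_r(t)^m\Big).
\]
By induction their coefficients are nonnegative and nondecreasing in $r$, and $\varphi_r(1)\le1$.
They therefore converge uniformly on $[-1,1]$ to a series $\varphi(t)=\sum_{m\ge1}a_mt^m$ with $a_m\ge0$ and $\varphi(1)\le1$.
Passing to the limit in the recursion gives $H(\varphi(t))=t$. The unit vectors
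\[
 \tilde u=\bigoplus_m\sqrt{a_m}\,u^{\otimes m}\oplus\big(\sqrt{1-\varphi(1)},0\big),\qquad
 \tilde v=\bigoplus_m\sqrt{a_m}\,v^{\otimes m}\oplus\big(0,\sqrt{1-\varphi(1)}\big)
\]
have inner product $\varphi(\ip{u,v})$. Running the given protocol on $\tilde u,\tilde v$ achieves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Negating all the shared Gaussians preserves $J$ and negates both outputs, so the outputs are unbiased.
If $u=v$ then $\alpha=\beta$.

We have $\alpha\beta=\sum_{j=1}^3f_j(Z,\xi)\,\beta_j(Z',\xi')$, where $f_j=\alpha\mathbf1_{\{J=j\}}$ and $\beta_j=\sign W_j'$ are odd functions on $\R^6$ bounded by $1$.
Expand them in the orthonormal Hermite basis, with multi-indices $\mu$ for $Z$ and $\nu$ for $\xi$. Then
\[
 \E[\alpha\beta]=\sum_{j=1}^3\sum_{\mu,\nu}\widehat f_j(\mu,\nu)\,\widehat\beta_j(\mu,\nu)\,t^{|\mu|+3|\nu|}.
\]
Only odd powers occur, and $\sum_m|c_m|\le3$ by Cauchy--Schwarz and Parseval.
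\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemmas~\ref{lem:criterion} and~\ref{lem:basic} and Theorem~\ref{thm:signs}.

For the lower bound we recall the argument of \cite{VB09}.
Since $M$ is nondecreasing, it suffices to treat $n=5$.
Let $u,v$ be independent and uniform on the unit sphere of $\R^5$, so that $\E|u_1|=3/8$.
Fix $\omega$ in a two-message protocol and put $z_j=\E_v[\beta_j(v)v]$. Then $\|z_j\|\le3/8$, and
\begin{equation}\label{eq:lower}
 \E_{u,v}[\alpha\beta\ip{u,v}]\le\E_u\max_{j=1,2}|\ip{u,z_j}|
 =\frac38\cdot\frac{\|z_1+z_2\|+\|z_1-z_2\|}2\le\frac{9\sqrt2}{64}<\frac15.
\end{equation}
Under \eqref{eq:goal}, the average of the left side over $\omega$ would be $\E\ip{u,v}^2=1/5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
Let $\psi$ be a purification of the state, and let $O,O'$ be the two observables, acting on their own tensor factors.
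Then $u=O\psi$ and $v=O'\psi$ are unit vectors whose real inner product is the correlator.
Run the protocol on these vectors.
Its outputs are unbiased, and the law of two signs is determined by their means and the mean of their product.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groth}]
Given unit vectors $u_i,v_j$, take a three-message protocol satisfying \eqref{eq:goal} and put $y^l_j=\beta_l(v_j,\omega)$. Then
\[
 \sum_{i,j}A_{ij}\ip{u_i,v_j}=\E_\omega\sum_i\alpha(u_i,\omega)\,\big(Ay^{J(u_i,\omega)}\big)_i\le\OPT_3(A).
\]
For the second statement, partition the unit sphere of $\R^5$ into finitely many cells $C_i$, and let $A_{ij}=\E[\ip{u,v}\mathbf1_{\{u\in C_i,\,v\in C_j\}}]$.
By \eqref{eq:lower}, $\OPT_2(A)\le9\sqrt2/64$.
Choosing $u_i=v_i\in C_i$ shows that $\SDP(A)\ge1/5-o(1)$ as the diameters of the cells tend to zero.
\end{proof}

\section{The kernel}\label{sec:kernel}

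In this section we express $H'$ through two solid angles and show that their derivatives are algebraic.
Regev and Toner treat their kernel in a similar way, using Schl\"afli's formula.

We need two standard facts about a nondegenerate centered Gaussian vector $(Y_i)$ with unit variances and correlations $r_{ij}$.
Plackett's identity \cite{Pla54} states that
\begin{equation}\label{eq:plackett}
 \frac{\partial}{\partial r_{ij}}\Pr(Y_l>0\text{ for all }l)
 =\frac{\Pr(Y_l>0\text{ for all }l\ne i,j\mid Y_i=Y_j=0)}{2\pi\sqrt{1-r_{ij}^2}}.
\end{equation}
In dimension three it integrates to
\begin{equation}\label{eq:orthant}
 4\pi\Pr(Y_1,Y_2,Y_3>0)=\frac\pi2+\arcsin r_{12}+\arcsin r_{13}+\arcsin r_{23}.
\end{equation}

Throughout, $|t|<1$, $s=t^2$, and a dot denotes $d/dt$. All decimals in this section are exact. Put
\[
 \rho=t(0.98+0.02s),\qquad \delta=0.07\,t(1-s),\qquad \sigma=\rho+\delta=t(1.05-0.05s),
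\]
so that $\dot\rho=0.98+0.06s$ and $\dot\sigma=1.05-0.15s$.

\subsection{Reduction to a cone}

Let $V_j=(Z_j-7\xi_j)/\sqrt{50}$.
The six variables $W_j,V_j$ are independent standard Gaussians, with $\E W_jW_j'=\rho$ and $\E V_jW_j'=2\delta$.
Moreover $3Z_j-\xi_j$ is a fixed positive multiple of $W_j+V_j/2$.
The vector
\[
 X=\big(W_1,W_2,W_3,(V_1-V_2)/\sqrt2\big)
\]
is a standard Gaussian in $\R^4$, and
\[
 w:=\E[W_1'X]=(\rho,0,0,\sqrt2\,\delta),\qquad \|w\|^2\le\rho^2+4\delta^2=\frac{49t^2+t^6}{50}<1.
\]
Define $L_i=\ip{\nu_i,X}$ using the linearly independent vectors
\[
 \nu_1=(1,0,-1,0),\quad \nu_2=(1,-1,0,1/\sqrt2),\quad \nu_3=(0,1,-1,0),\quad \nu_4=(0,0,1,0).
\]
Their inner products with $w$ are $\rho,\sigma,0,0$. For $i=1,2$, put
\[
 \Omega_i=4\pi\Pr(L_j>0\text{ for all }j\ne i\mid L_i=W_1'=0),\qquad T_i=\frac{\Omega_i}{\sqrt{P_i}},
\]
where $P_1=2-\rho^2$ and $P_2=\frac52-\sigma^2$.

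\begin{proposition}\label{prop:kernel}
We have
\begin{equation}\label{eq:h}
 H'(t)=\frac{12}{\pi^2}\,h,\qquad h:=\dot\rho\,T_1+\dot\sigma\,T_2.
\end{equation}
At $t=0$,
\begin{equation}\label{eq:initial}
 \Omega_1=\frac\pi3-\arcsin\frac1{\sqrt3},\qquad \Omega_2=\arcsin\frac78-\arcsin\frac14.
\end{equation}
\end{proposition}

\begin{proof}
The triples $(W_j,V_j,W_j')$ are independent, identically distributed and symmetric.
The product $\alpha\beta$ is unchanged if we negate one triple or permute the triples.
We may therefore restrict, at the cost of a factor $8\cdot6$, to the event that all $W_j$ are positive, index $3$ is discarded, and $J=1$.
This is the event $\mathcal C=\{L_1,L_2,L_3,L_4>0\}$. Hence
\[
 H(t)=48\E[\mathbf1_{\mathcal C}\sign W_1']=96\Pr(\mathcal C\cap\{W_1'>0\})-1.
\]
Among the correlations of $(L_1,\dots,L_4,W_1')$, only those of $W_1'$ with $L_1$ and $L_2$ depend on $t$.
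They equal $\rho/\sqrt2$ and $\sigma/\sqrt{5/2}$, so \eqref{eq:plackett} gives \eqref{eq:h}.

At $t=0$, $W_1'$ is independent of $X$.
Given $L_1=0$, the correlations among the other $L_j$ are $-\sqrt3/2$, $1/2$, $-1/\sqrt3$.
Given $L_2=0$, they are $7/8$, $-\sqrt{5/8}$, $-\sqrt{5/8}$.
Now use \eqref{eq:orthant} and $2\arcsin\sqrt{5/8}=\frac\pi2+\arcsin\frac14$.
\end{proof}

\subsection{Derivatives of the solid angles}

Define the following cubic polynomials in $s$:
\begin{align*}
 Q_1&=1-\rho^2,& Q_2&=1-\rho^2-\tfrac23\delta^2,& Q_3&=1-\tfrac23\sigma^2,& Q_4&=1-\tfrac23\rho^2-2\delta^2,\\
 N_{12}&=1-\tfrac58\rho^2-\tfrac12\sigma\delta,& N_{13}&=1-\tfrac23\rho^2,& N_{14}&=1-\rho^2,& N_{23}&=1-\tfrac12\sigma^2,
\end{align*}
\[
 p_1=1.12-0.36s+0.1372s^2+0.0028s^3,\qquad p_2=1.4+0.3s-0.147s^2+0.007s^3.
\]
Let $S_i=Q_i^{-1/2}$, and set
\begin{equation}\label{eq:F}
\begin{aligned}
 F_{12}&=\frac{(2.8+0.2s)S_2-(0.56+0.44s)S_4}{8\sqrt6\,N_{12}},&
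 F_{13}&=\frac{(0.98+0.02s)S_1+0.07\sqrt6\,(1-s)S_4}{6N_{13}},\\
 F_{14}&=\frac{0.07\,S_2}{\sqrt6\,(1+0.0396s+0.0004s^2)},&
 F_{23}&=\frac{(1.05-0.05s)S_3+(0.77+0.23s)S_4}{4\sqrt6\,N_{23}}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:derivative}
Each $\Omega_i$ is an analytic function of $s$ near $0$, and $\sqrt{P_i}\,d\Omega_i/ds=R_i$, where
\begin{equation}\label{eq:R}
 R_1=\dot\rho\,(F_{13}-F_{14})-p_1F_{12},\qquad R_2=-\dot\sigma F_{23}-p_2F_{12}.
\end{equation}
\end{proposition}

\begin{proof}
For distinct $i,j,l$, apply Gram--Schmidt to $\nu_i,\nu_j,\nu_l$ in this order.
Let $w_i,w_{ij},w_{ijl}$ be the components of $w$ along the three resulting unit vectors. Note that $w_{ijl}=w_{jil}$.

Fix $i\in\{1,2\}$ and condition on $L_i=0$.
The correlations $r_{jl}$ between the other $L_j$ do not depend on $t$, and the correlation of $L_j$ with $W_1'$ is $m_j=w_{ij}/\sqrt{1-w_i^2}$.
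Conditioning also on $W_1'=0$ and using \eqref{eq:orthant}, we get
\begin{equation}\label{eq:omega}
 \Omega_i=\frac\pi2+\sum_{\substack{j<l\\ j,l\ne i}}\arcsin\frac{r_{jl}-m_jm_l}{\sqrt{(1-m_j^2)(1-m_l^2)}}.
\end{equation}
This is analytic and even in $t$, hence analytic in $s$.
The partial derivative in $m_j$ of the term indexed by $\{j,l\}$ is
\[
 -\frac{\mu}{(1-m_j^2)\sqrt{1-m_j^2-\mu^2}},\qquad\text{where}\quad
 \mu=\frac{m_l-r_{jl}m_j}{\sqrt{1-r_{jl}^2}}=\frac{w_{ijl}}{\sqrt{1-w_i^2}}.
\]
By the chain rule, $\sqrt{1-w_i^2}\;\dot\Omega_i=-\sum_{j\ne i}\Lambda_{ij}\Phi_{ij}$, where
\[
 \Lambda_{ij}=\dot w_{ij}+w_i(w_{ij}\dot w_i-w_i\dot w_{ij}),\qquad
 \Phi_{ij}=\frac1{1-w_i^2-w_{ij}^2}\sum_{l\ne i,j}\frac{w_{ijl}}{\sqrt{1-w_i^2-w_{ij}^2-w_{ijl}^2}}.
\]
Since $P_i=\|\nu_i\|^2(1-w_i^2)$ and $ds=2t\,dt$, this says that
\begin{equation}\label{eq:chain}
 \sqrt{P_i}\,\frac{d\Omega_i}{ds}=-\frac{\|\nu_i\|}{2t}\sum_{j\ne i}\Lambda_{ij}\Phi_{ij}.
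\end{equation}

The components are $w_1=\rho/\sqrt2$, $w_2=\sigma\sqrt{2/5}$, $w_{21}=(3\rho-2\delta)/\sqrt{40}$, $w_{24}=0$, and
\begin{align*}
 w_{12}&=(\rho+2\delta)/\sqrt8,& w_{123}&=(6\delta-\rho)/\sqrt{24},& w_{124}&=(3\rho-2\delta)/\sqrt{24},\\
 w_{13}&=-\rho/\sqrt6,& w_{132}&=\sqrt2\,\delta,& w_{134}&=\rho/\sqrt3,\\
 w_{14}&=\rho/\sqrt2,& w_{142}&=\sqrt{2/3}\,\delta,& w_{143}&=0,\\
 w_{23}&=\sigma/\sqrt{10},& w_{231}&=(\rho-3\delta)/\sqrt6,& w_{234}&=\sigma/\sqrt6.
\end{align*}
In each row, $1-w_i^2-w_{ij}^2=N_{ij}$.
The radicand in $\Phi_{ij}$ equals $Q_1,Q_2,Q_3,Q_4$ when $\{i,j,l\}$ is $\{1,3,4\}$, $\{1,2,4\}$, $\{2,3,4\}$, $\{1,2,3\}$, respectively.
Since $N_{14}=(1-s)(1+0.0396s+0.0004s^2)$, we obtain
\[
 \Phi_{12}=\Phi_{21}=4tF_{12},\qquad \Phi_{13}=2\sqrt3\,tF_{13},\qquad \Phi_{14}=2tF_{14},\qquad \Phi_{23}=4tF_{23}.
\]
If $w_{ij}$ is a constant multiple of $w_i$, then $\Lambda_{ij}=\dot w_{ij}$.
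Thus $\Lambda_{13}=-\dot\rho/\sqrt6$, $\Lambda_{14}=\dot\rho/\sqrt2$, $\Lambda_{23}=\dot\sigma/\sqrt{10}$ and $\Lambda_{24}=0$.
Finally, $\rho\dot\delta-\delta\dot\rho=-0.14t^3$ gives
\[
 \Lambda_{12}=\frac{\dot\rho+2\dot\delta+0.14t^3\rho}{\sqrt8}=\frac{p_1}{\sqrt8},\qquad
 \Lambda_{21}=\frac{3\dot\rho-2\dot\delta-0.28t^3\sigma}{\sqrt{40}}=\frac{p_2}{\sqrt{10}}.
\]
Substituting into \eqref{eq:chain} proves \eqref{eq:R}.
\end{proof}

\section{Overview of the sign certificate}\label{sec:overview}

For a power series $F$ in $s$, write $F[k]$ for the coefficient of $s^k$. Put
\[
 b_k=4^{-k}\binom{2k}{k},\qquad e_k=\frac{b_{k-1}}k\quad(k\ge1).
\]
Both sequences are positive and decreasing, and $(1-s)^{-1/2}=\sum_kb_ks^k$.

Proposition~\ref{prop:derivative} determines the coefficients of $h$ through linear recurrences that look back at most three steps.
We evaluate them directly through degree $8$.

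\begin{lemma}\label{lem:head}
$h[k]<-10^{-3}$ for $1\le k\le8$.
\end{lemma}

Beyond degree $8$ we use the same recurrences to propagate inequalities.
The coefficients of $S_i$, $F_{ij}$ and $R_i$ are compared with $b_k$, and those of the two terms of $h$ are compared with $e_k$.

\begin{lemma}\label{lem:tail}
For $k\ge9$, we have $(\dot\rho\,T_1)[k]\le0.316\,e_k$ and $(\dot\sigma\,T_2)[k]\le-0.335\,e_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
By \eqref{eq:h}, $(2k+1)c_{2k+1}=12\,h[k]/\pi^2$.
This is negative for $1\le k\le8$ by Lemma~\ref{lem:head}.
For $k\ge9$, Lemma~\ref{lem:tail} gives $h[k]\le-0.019\,e_k<0$.
\end{proof}

The two lemmas are proved in Appendices~\ref{app:head} and~\ref{app:tail}.

\begin{thebibliography}{HJM26}
\small
\bibitem[BCT99]{BCT99} G.~Brassard, R.~Cleve, and A.~Tapp.
Cost of exactly simulating quantum entanglement with classical communication.
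\emph{Phys. Rev. Lett.}, 83:1874--1877, 1999.

\bibitem[DLR05]{DLR05} J.~Degorre, S.~Laplante, and J.~Roland.
Simulating quantum correlations as a distributed sampling problem.
\emph{Phys. Rev. A}, 72:062314, 2005.

\bibitem[GSV26]{GSV26} C.~de Gois, T.~S.~R. Santos, and C.~Vieira.
Quantum communication and Bell nonlocality require infinite classical communication to simulate.
arXiv:2609.04182, 2026.

\bibitem[HJM26]{HJM26} S.~Heilman, C.~Jones, and G.~Malavolta.
Primal/dual method for the Grothendieck constant.
arXiv:2610.10477, 2026.

\bibitem[Kri79]{Kri79} J.-L. Krivine.
Constantes de Grothendieck et fonctions de type positif sur les sph\`eres.
\emph{Adv. Math.}, 31:16--30, 1979.

\bibitem[Mau92]{Mau92} T.~Maudlin.
Bell's inequality, information transmission, and prism models.
In \emph{PSA 1992}, volume~1, pages 404--417, 1992.

\bibitem[Pla54]{Pla54} R.~L. Plackett.
A reduction formula for normal multivariate integrals.
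\emph{Biometrika}, 41:351--360, 1954.

\bibitem[RQ23]{RQ23} M.~J. Renner and M.~T. Quintino.
The minimal communication cost for simulating entangled qubits.
\emph{Quantum}, 7:1149, 2023. arXiv:2207.12457.

\bibitem[RT09]{RT09} O.~Regev and B.~Toner.
Simulating quantum correlations with finite communication.
\emph{SIAM J. Comput.}, 39(4):1562--1580, 2009. arXiv:0708.0827.

\bibitem[SLX$^+$26]{SLX26} R.~Saha, A.~Li, A.~Xue, S.~Chaudhuri, A.~Klivans, P.~K. Kothari, and R.~Meka.
New lower and upper bounds for the Grothendieck constant.
arXiv:2608.11158, 2026.

\bibitem[Ste00]{Ste00} M.~Steiner.
Towards quantifying non-local information transfer: finite-bit non-locality.
\emph{Phys. Lett. A}, 270:239--244, 2000.

\bibitem[TB03]{TB03} B.~F. Toner and D.~Bacon.
Communication cost of simulating Bell correlations.
\emph{Phys. Rev. Lett.}, 91:187904, 2003.

\bibitem[Tsi87]{Tsi87} B.~S. Tsirelson.
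Quantum analogues of the Bell inequalities. The case of two spatially separated domains.
\emph{J. Soviet Math.}, 36:557--570, 1987.

\bibitem[VB09]{VB09} T.~V\'ertesi and E.~Bene.
Lower bound on the communication cost of simulating bipartite quantum correlations.
\emph{Phys. Rev. A}, 80:062316, 2009. arXiv:0904.1390.
\end{thebibliography}

\appendix

\section{Sign certificate}\label{app:certificate}

Written out with exact coefficients, the polynomials of Section~\ref{sec:kernel} are $P_1=1+Q_1$ and
\begin{align*}
 Q_1&=1-0.9604s-0.0392s^2-0.0004s^3,& N_{12}&=1-0.637s+0.014s^2-0.002s^3,\\
 3Q_2&=3-2.891s-0.098s^2-0.011s^3,& 3N_{13}&=3-1.9208s-0.0784s^2-0.0008s^3,\\
 3Q_3&=3-2.205s+0.21s^2-0.005s^3,& N_{23}&=1-0.55125s+0.0525s^2-0.00125s^3,\\
 3Q_4&=3-1.9502s-0.0196s^2-0.0302s^3,& P_2&=2.5-1.1025s+0.105s^2-0.0025s^3.
\end{align*}
Suppose that $P=q_0-q_1s-q_2s^2-q_3s^3$, $T=\Omega/\sqrt P$ and $R=\sqrt P\,d\Omega/ds$.
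Then $P\frac{dT}{ds}+\frac12\frac{dP}{ds}T=R$, so
\begin{equation}\label{eq:rec}
 q_0\,k\,T[k]=R[k-1]+\sum_{j=1}^3q_j\Big(k-\frac j2\Big)T[k-j]\qquad(k\ge1).
\end{equation}
Coefficients with negative index are zero.
This recurrence applies to $T_1$ and $T_2$. With $\Omega=1$ and $R=0$, it also applies to each $S_i$.

\subsection{Coefficients up to degree 8}\label{app:head}

\begin{proof}[Proof of Lemma~\ref{lem:head}]
Compute the $S_i$ from \eqref{eq:rec}, then the $F_{ij}$ from \eqref{eq:F} by long division, and then the $R_i$ from \eqref{eq:R}.
Next compute the $T_i$ from \eqref{eq:rec}, starting from \eqref{eq:initial}, which gives $\Omega_1[0]=0.4317178\ldots$ and $\Omega_2[0]=0.8127555\ldots$. Finally,
\[
 h[k]=0.98\,T_1[k]+0.06\,T_1[k-1]+1.05\,T_2[k]-0.15\,T_2[k-1].
\]
Table~\ref{tab:coefficients} records every intermediate series, and its last column proves the lemma.
The entry closest to zero has the closed form
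\[
 h[1]=0.295298\,T_1[0]+0.081525\,T_2[0]+\frac{0.470596}6-\frac{0.518959}{\sqrt6}=-0.001379\ldots.\qedhere
\]
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc|cccc}
$k$&$S_1$&$S_2$&$S_3$&$S_4$&$F_{12}$&$F_{13}$&$F_{14}$&$F_{23}$\\\hline
0&1&1&1&1&.114310&.191911&.028577&.185753\\
1&.480200&.481833&.367500&.325033&.120127&.185351&.012638&.185694\\
2&.365488&.364578&.167584&.161737&.120011&.180320&.009907&.129036\\
3&.305262&.305103&.086329&.094065&.115991&.169492&.008322&.081200\\
4&.267392&.267302&.047105&.056343&.110032&.156895&.007305&.049462\\
5&.240798&.240740&.026521&.034595&.103579&.144532&.006587&.029808\\
6&.220817&.220776&.015229&.021632&.097280&.133184&.006045&.017945\\
7&.205100&.205069&.008864&.013697&.091415&.123101&.005618&.010845\\
8&.192319&.192294&.005211&.008754&.086088&.114291&.005270&.006596
\end{tabular}

\medskip
\begin{tabular}{c|c|rr|rr|r}
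$k$&$b_k$&$R_1$&$R_2$&$T_1$&$T_2$&$h$\\\hline
0&1&.032040&$-.355074$&.305271&$.514032$&$.838899$\\
1&.500000&.085669&$-.369587$&.089315&$-.028686$&$-.001379$\\
2&.375000&.070517&$-.294884$&.056576&$-.094200$&$-.033804$\\
3&.312500&.064664&$-.247436$&.035590&$-.072876$&$-.024117$\\
4&.273438&.057987&$-.211797$&.023880&$-.049915$&$-.015942$\\
5&.246094&.051514&$-.185689$&.016685&$-.034372$&$-.010819$\\
6&.225586&.045786&$-.166274$&.012033&$-.024582$&$-.007862$\\
7&.209473&.040878&$-.151405$&.008920&$-.018369$&$-.006137$\\
8&.196381&.036743&$-.139672$&.006780&$-.014289$&$-.005069$
\end{tabular}
\caption{Coefficients of $s^k$. Each entry is within $10^{-5}$ of the exact value, which is enough for every use made of it.}
\label{tab:coefficients}
\end{table}

\subsection{Bounds above degree 8}\label{app:tail}

Write $\overline F[k]=F[k]/b_k$, and write $F\succeq0$ if all coefficients of $F$ are nonnegative.
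Since $b_{k-1}/b_k=k/(k-\frac12)$, for $k\ge9$ we have
\begin{equation}\label{eq:ratios}
 1\le\frac{b_{k-1}}{b_k}\le1.06,\qquad 1\le\frac{b_{k-2}}{b_k}\le1.13,\qquad 1\le\frac{b_{k-3}}{b_k}\le1.22.
\end{equation}
We deduce Lemma~\ref{lem:tail} from two claims, which are proved afterwards.

\begin{claim}\label{cl:positive}
If $c\in\{\frac32,2,\frac52\}$ and $0\le\mu\le\frac17$, then $(1-\mu s)(1-\sigma^2/c)^{-1/2}\succeq0$.
\end{claim}

\begin{claim}\label{cl:R}
$\overline R_1[k]\le0.24$ for $k\ge8$. Also $R_2[0]<0$, and $\overline R_2[k]\le-0.58$ for $k\ge1$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
\textbf{1. The first term.}
Let $x_k=T_1[k]/e_k$. Table~\ref{tab:coefficients} gives $x_6,x_7,x_8<0.3$.
Divide \eqref{eq:rec} by $ke_k=b_{k-1}$ and use $e_{k-1}/e_k=k/(k-\frac32)$. This gives
\begin{align*}
 2x_k=\overline R_1[k-1]&+0.9604\,\frac{k-\frac12}{k-\frac32}\,x_{k-1}
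 +0.0392\,\frac{(k-1)^2}{(k-\frac32)(k-\frac52)}\,x_{k-2}\\
 &+0.0004\,\frac{(k-1)(k-2)}{(k-\frac52)(k-\frac72)}\,x_{k-3}.
\end{align*}
For $k\ge9$ the three fractions are at most $1.14$, $1.32$ and $1.57$.
If the three preceding values are at most $0.3$, then Claim~\ref{cl:R} gives
\[
 2x_k\le0.24+0.3\,(0.9604\cdot1.14+0.0392\cdot1.32+0.0004\cdot1.57)<0.585.
\]
By induction, $x_k\le0.3$ for all $k\ge6$. For $k\ge9$ we have $e_{k-1}\le1.2\,e_k$, and hence
\[
 (\dot\rho\,T_1)[k]\le0.3\,(0.98+0.06\cdot1.2)\,e_k<0.316\,e_k.
\]

\textbf{2. The second term.}
Let $G=(1-\frac25\sigma^2)^{-1/2}$ and $K=\dot\sigma G=1.05(1-s/7)G$, so that
\[
 \frac{d\Omega_2}{ds}=\sqrt{2/5}\;GR_2,\qquad \dot\sigma\,T_2=\sqrt{2/5}\;K\Omega_2.
\]
By Claim~\ref{cl:positive}, $G\succeq0$ and $K\succeq0$.
The first three coefficients of $G$ are $1$, $0.2205$, $0.0519\ldots$, with sum above $1.272$.
Those of $K$ are $1.05$, $0.081525$, $0.0214\ldots$, with sum above $1.152$.

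Claim~\ref{cl:R} now shows that $\Omega_2[k]\le0$ for all $k\ge1$.
Keeping only the first three coefficients of $G$, and using that $b_k$ decreases, we get
\[
 \Omega_2[k]\le-\sqrt{2/5}\cdot1.272\cdot0.58\,e_k\qquad(k\ge4).
\]
In $(K\Omega_2)[k]$ the only positive term is $K[k]\,\Omega_2[0]$.
Keep this term and the terms containing $K[0],K[1],K[2]$. For $k\ge9$ this gives
\[
 (\dot\sigma\,T_2)[k]\le T_2[0]\,K[k]-0.4\cdot1.152\cdot1.272\cdot0.58\,e_k\le T_2[0]\,K[k]-0.3399\,e_k.
\]
By the proof of Claim~\ref{cl:positive}, all roots of $\sigma^2=\frac52$ are positive.
They exceed $3$, because $\sigma^2=s(21-s)^2/400$ increases on $[0,3]$ to the value $2.43$.
So the series $K$ converges at $s=3$, and
\[
 T_2[0]\,K[k]\le T_2[0]\,K(3)\,3^{-k}=\frac{0.6\,T_2[0]}{\sqrt{0.028}}\,3^{-k}<1.85\cdot3^{-k}.
\]
For $k\ge9$ the sequence $3^ke_k$ is increasing, and $3^9e_9>429$.
Thus $T_2[0]K[k]<0.0044\,e_k$, which completes the proof.
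\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:positive}]
The cubic $\sigma^2=s(21-s)^2/400$ vanishes at $s=0$ and $s=21$, exceeds $\frac52$ at $s=\frac72$, and tends to infinity with $s$.
Hence $1-\sigma^2/c=\prod_{l=1}^3(1-\lambda_ls)$ with all $\lambda_l>0$ and $\lambda_1>\frac27$.
Each factor satisfies $(1-\lambda_ls)^{-1/2}\succeq0$.
For $k\ge1$, the coefficient of $s^k$ in $(1-\mu s)(1-\lambda_1s)^{-1/2}$ is $\lambda_1^{k-1}(\lambda_1b_k-\mu b_{k-1})$.
This is nonnegative because $b_k\ge b_{k-1}/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:R}]
The cases $k\le8$ are read from Table~\ref{tab:coefficients}.
The table also gives the following normalized values, to within $10^{-4}$. They start the inductions below.
\[
\begin{array}{c|cccccc}
k&\overline S_1&\overline S_2&\overline S_4&\overline F_{12}&\overline F_{13}&\overline F_{14}\\\hline
6&.9789&.9787&.0959&.4312&.5904&.0268\\
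7&.9791&.9790&.0654&.4364&.5877&.0268\\
8&.9793&.9792&.0446&.4384&.5820&.0268
\end{array}
\]

\textbf{1. The square roots.} We show that
\begin{equation}\label{eq:Sbounds}
 0.978\le\overline S_1[k],\ \overline S_2[k]\le0.982\quad(k\ge6),\qquad 0\le\overline S_4[k]\le0.045\quad(k\ge8).
\end{equation}
For $S=(1-q_1s-q_2s^2-q_3s^3)^{-1/2}$ and $k\ge9$, recurrence \eqref{eq:rec} becomes
\[
 \overline S[k]=q_1\overline S[k-1]+q_2\Big(1+\frac1{(2k-1)(2k-3)}\Big)\overline S[k-2]
 +q_3\Big(1+\frac3{(2k-1)(2k-5)}\Big)\overline S[k-3].
\]
For $S_1$ and $S_2$, the $q_j$ are positive, their sum is $1$, and $q_2+3q_3<0.05$.
So the lower bound persists, and step $k$ increases the running maximum by a factor of at most $1+0.05/((2k-3)(2k-5))$.
The product of these factors over $k\ge9$ is at most $\exp(0.05/26)$, and $0.98\exp(0.05/26)<0.982$.

For $S_4$ the $q_j$ are again positive, so $S_4\succeq0$ by \eqref{eq:rec}.
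The induction step is $\overline S_4[k]\le0.651\cdot0.045+0.017\cdot0.1<0.045$.

\textbf{2. The quotients.} We show that for $k\ge6$,
\begin{equation}\label{eq:Fbounds}
 \overline F_{13}[k]\le0.591,\qquad 0.026\le\overline F_{14}[k]\le0.029,\qquad 0.385\le\overline F_{12}[k]\le0.46.
\end{equation}
Let $k\ge9$, and assume these bounds at the three preceding indices.
Clear the denominators in \eqref{eq:F}, compare coefficients, and use \eqref{eq:ratios} and \eqref{eq:Sbounds}. First,
\begin{align*}
 \overline F_{13}[k]&\le\tfrac16\big(0.982\,(0.98+0.02\cdot1.06)+0.172\cdot0.045\big)\\
 &\quad+0.591\,(0.6403\cdot1.06+0.0262\cdot1.13+0.0003\cdot1.22)<0.585.
\end{align*}
Second, $0.07\,\overline S_2[k]/\sqrt6$ lies in $[0.0279,0.0281]$, so
\[
 0.0281\ge\overline F_{14}[k]\ge0.0279-0.029\,(0.0396\cdot1.06+0.0004\cdot1.13)>0.026.
\]
Third, the series $U=N_{12}F_{12}$ satisfies
\begin{equation}\label{eq:U}
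\begin{aligned}
 \overline U[k]&\ge\frac{3\cdot0.978-0.045\,(0.56+0.44\cdot1.06)}{8\sqrt6}>0.1473,\\
 \overline U[k]&\le\frac{0.982\,(2.8+0.2\cdot1.06)}{8\sqrt6}<0.151.
\end{aligned}
\end{equation}
Since $F_{12}=U+(0.637s-0.014s^2+0.002s^3)F_{12}$, we obtain
\begin{align*}
 \overline F_{12}[k]&\ge0.1473+0.639\cdot0.385-0.014\cdot1.13\cdot0.46>0.386,\\
 \overline F_{12}[k]&\le0.151+0.46\,(0.637\cdot1.06+0.002\cdot1.22)-0.014\cdot0.385<0.458.
\end{align*}
This proves \eqref{eq:Fbounds}.

\textbf{3. The series $R_1$ and $R_2$.} Let $k\ge9$. We have the identity
\[
 p_1=1.12\,N_{12}+0.35344s+0.12152s^2+0.00504s^3,
\]
in which the last three coefficients are positive and sum to $0.48$.
By \eqref{eq:R}, \eqref{eq:Fbounds} and \eqref{eq:U},
\[
 \overline R_1[k]\le(0.98+0.06\cdot1.06)(0.591-0.026)-1.12\cdot0.1473-0.48\cdot0.385<0.24.
\]
Claim~\ref{cl:positive} with $c=2$ gives $\dot\sigma/N_{23}=\dot\sigma N_{23}^{-1/2}\cdot N_{23}^{-1/2}\succeq0$.
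With $c=\frac32$ it gives $(1.05-0.05s)S_3\succeq0$.
Since also $S_4\succeq0$, we conclude from \eqref{eq:F} that $\dot\sigma F_{23}\succeq0$. Therefore
\[
 -\overline R_2[k]\ge\frac{(p_2F_{12})[k]}{b_k}\ge1.707\cdot0.385-0.147\cdot1.13\cdot0.46>0.58.\qedhere
\]
\end{proof}

\end{document}
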